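\documentclass{amsart}
\usepackage{amssymb,esint,hyperref}
\newcommand\dmu{\,d\mu}
\newcommand\dt{\,dt}
\newcommand\dnu{\,d\nu}
\newcommand\R{\mathbb R}
\newcommand\E{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\K{\mathcal K}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\title[Harnack inequalities for doubly nonlinear equations]{Parabolic Harnack inequalities for doubly nonlinear equations: general time scales and volume doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
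For a local $p$-energy on a metric measure space, we prove that the parabolic Harnack inequality for Trudinger's equation with time scale $\Psi$ is equivalent to volume doubling, a $\Psi$-Poincar\'e inequality and a $\Psi$-capacity bound. The result applies to fractals. For upper gradients it removes the compactness and geometric hypotheses from a theorem of Elenius and Kinnunen. We also prove that the intrinsic Harnack inequality for slow diffusion implies volume doubling, which answers a question of Elenius.
\end{abstract}

\maketitle

\section{Introduction}

Harnack inequalities carry geometric information. Grigor'yan \cite{Gr} and Saloff-Coste \cite{SC} discovered that, on a manifold, the parabolic Harnack inequality for the heat equation amounts to volume doubling and a Poincar\'e inequality. On fractals the time scale $r^2$ has to be replaced by a function $\Psi(r)$, and a cutoff Sobolev inequality enters the characterization \cite{BB,BBK}. Eriksson-Bique \cite{EB} recently showed that a capacity bound can take the place of this last condition.

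We study the corresponding questions for
\begin{equation}\label{eq:PDE}
\partial_t(u^q)-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0,\qquad 1<p<\infty,\quad 0<q\le p-1.
\end{equation}
The homogeneous case $q=p-1$ is Trudinger's equation \cite{Tr}, whose Harnack inequality was carried over to doubling measures and metric spaces in \cite{KK,MM}. Elenius and Kinnunen \cite[Theorem 1.1]{EK} proved that this inequality is equivalent to doubling and a $(1,p)$-Poincar\'e inequality. They work with upper gradients and the time scale $r^p$, in a complete geodesic space where $N^{1,p}(X)$ is reflexive and, if $p\ne2$, a Rellich--Kondrachov property holds. They point to general time scales as a direction for further work. Yang \cite{Y} has since obtained an elliptic characterization for general $\Psi$, assuming doubling and further structural conditions. Our first result settles the parabolic problem.

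\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $q=p-1$. Let $(X,d,\mu)$ be a metric measure space in which balls have finite positive measure, let $(\F,\Gamma)$ be a local $p$-energy on $X$ (Definition \ref{def:energy}), and let $\Psi$ satisfy \eqref{eq:Psi}. The following are equivalent.
\begin{itemize}
\item[(1)] $\mu$ is doubling, and the $\Psi$-Poincar\'e inequality and the $\Psi$-capacity bound hold (Definition \ref{def:PI}).
\item[(2)] The parabolic Harnack inequality with time scale $\Psi$ holds (Definition \ref{def:PHI}).
\end{itemize}
Both implications are quantitative. Under (1), the time parameters in (2) may be chosen freely, and so may the dilation $A>1$ if $X$ is geodesic.
\end{theorem}

For $p=2$ and Dirichlet forms this is known, see \cite[Theorem 1.1]{EB}. For $p\ne2$ and anomalous time scales, both implications appear to be new. For example, the theorem gives a Harnack inequality for Trudinger's equation on the Sierpi\'nski carpet, with the $p$-energy of \cite{MS}.

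In the slow diffusion range $q<p-1$ the waiting time depends on the solution. Elenius \cite{El} proved that the resulting intrinsic Harnack inequality is equivalent to a Poincar\'e inequality, provided that $\mu$ is doubling and, if $q\ne1$, that the Rellich--Kondrachov property holds. He asks whether doubling follows from the Harnack inequality. Our second result shows that it does.

\begin{theorem}\label{thm:slow}
Let $0<q<p-1$. Let $X$ be complete and geodesic, with balls of finite positive measure, and let $\F=N^{1,p}(X)$. The following are quantitatively equivalent.
\begin{itemize}
\item[(1)] $\mu$ is doubling and a $(1,p)$-Poincar\'e inequality holds.
\item[(2)] The intrinsic Harnack inequality holds (Definition \ref{def:IHI}).
\end{itemize}
\end{theorem}

Here the implication from (1) to (2) is due to Elenius, and only the converse is ours.

When $\F=N^{1,p}(X)$ and $\Psi(r)=r^p$, the capacity bound follows from doubling. Thus the equivalence in \cite{EK} needs neither completeness, nor geodesics, nor the Rellich--Kondrachov property. Reflexivity is a question of measurability in time. Our solutions are measurable with values in $L^p(X)$, while \cite{EK,El} require strong measurability with values in $N^{1,p}$. The two notions agree if $N^{1,p}(X)$ is separable, and in particular if it is reflexive, so Theorem \ref{thm:main} contains \cite[Theorem 1.1]{EK}. If one insists on strong measurability, our proofs that (2) implies (1) need separability as a hypothesis. We do not know whether this can be avoided.

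Section \ref{sec:prelim} includes a short version of the proof of the cutoff Sobolev inequality in \cite{EB}, since our axioms differ from those used there. In Sections \ref{sec:eq} and \ref{sec:PHI} we prove the Harnack inequality by De Giorgi iteration and the expansion of positivity, following the scheme of \cite{DGV,EK}. Annular decay and the Keith--Zhong theorem, both used in \cite{EK}, are not available here. We replace them by a comparison with obstacles and a summation over levels.

For the converse we solve a Cauchy--Dirichlet problem in Section \ref{sec:exist}. Compactness is replaced by $L^1$-contraction, a classical tool for such equations \cite{BC,CL}. Section \ref{sec:VD} deduces doubling. For slow diffusion the usual iteration in time fails, and we construct instead a stationary function whose source acts only where the function is large. Section \ref{sec:PI} obtains the Poincar\'e inequality directly from the Harnack inequality, without using doubling.

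Two consequences are immediate. The Harnack inequality in Theorem \ref{thm:main} is stable when $\mu$ and $\Gamma$ are replaced by comparable measures. In the setting of Theorem \ref{thm:slow}, the Harnack inequality for one $q\in(0,p-1]$ implies it for all such $q$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Doubling measures and scale functions}
Throughout, $\mu$ is a Borel measure on $X$ with $0<\mu(B)<\infty$ for every open ball $B$. In particular, $X$ is separable. If $B=B(x,r)$, then $\lambda B=B(x,\lambda r)$, and $f_B$ is the mean of $f$ over $B$. The measure is doubling if $\mu(2B)\le c_\mu\mu(B)$ for all $B$. With $d_\mu=\log_2c_\mu$ we then have
\begin{equation}\label{eq:VD}
\mu(B(y,r))\ge c^{-1}(r/R)^{d_\mu}\mu(B(x,R)),\qquad y\in B(x,2R),\ 0<r\le R.
\end{equation}
Moreover, fixed dilations of the $r$-balls centered at an $r$-separated set have bounded overlap.

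We fix an increasing function $\Psi:(0,\infty)\to(0,\infty)$ such that, for some $0<\beta_1\le\beta_2$,
\begin{equation}\label{eq:Psi}
c_\Psi^{-1}(R/r)^{\beta_1}\le\Psi(R)/\Psi(r)\le c_\Psi(R/r)^{\beta_2},\qquad 0<r\le R.
\end{equation}
The letter $c$ denotes constants that depend only on $p$, $q$, the constants in \eqref{eq:Psi}, and those in the current hypotheses. We use the following iteration result \cite[Lemma 6.1]{Gi}.

\begin{lemma}\label{lem:iter}
Let $F\ge0$ be bounded on $[s_0,s_1]$, let $a,b\ge0$, $N>0$ and $0<\vartheta<1$. If $F(s)\le\vartheta F(s')+a(s'-s)^{-N}+b$ whenever $s<s'$, then $F(s_0)\le c(\vartheta,N)(a(s_1-s_0)^{-N}+b)$.
\end{lemma}

\subsection{Local energies}
The next definition is a variant of that of a $p$-Dirichlet space, due to Eriksson-Bique and Murugan, see \cite[Definition 2.1]{EB}.

\begin{definition}\label{def:energy}
A local $p$-energy consists of a vector space $\F$ of real-valued $p$-integrable Borel functions and of finite Borel measures $\Gamma_f$, $f\in\F$, with the following properties. We write $\E(f)=\Gamma_f(X)$.
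\begin{itemize}
\item[(E1)] $f\mapsto\Gamma_f(E)^{1/p}$ is a seminorm for each Borel set $E$.
\item[(E2)] If $T:\R\to\R$ is $L$-Lipschitz and $T(0)=0$, then $T(f)\in\F$ and $\Gamma_{T(f)}\le L^p\Gamma_f$.
\item[(E3)] $\Gamma_f(\{f=a\})=0$ for all $a\in\R$. If $f=a$ $\mu$-a.e.\ in an open set, then $f=a$ $\Gamma_g$-a.e.\ in that set for every $g\in\F$.
\item[(E4)] $\E$ is lower semicontinuous on $L^p(X)$, where $\E=\infty$ on classes with no representative in $\F$.
\item[(E5)] Every ball $B$ has a cutoff function, that is, some $\phi\in\F$ with $0\le\phi\le1$, $\phi=1$ a.e.\ in $B$ and $\phi=0$ a.e.\ outside $2B$.
\end{itemize}
\end{definition}

By (E1) and (E3), $\Gamma_f$ depends only on the class of $f$ in $L^p(X)$. By (E4), these classes form a Banach space with norm $(\|f\|_p^p+\E(f))^{1/p}$. Since $\E$ is convex, it is weakly lower semicontinuous on $L^p(X)$. This gives all the minimizers used below.

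\begin{example}\label{ex}
(a) On any $X$, let $\F$ consist of the real-valued Borel functions that agree a.e.\ with a function in $N^{1,p}(X)$, and let $\Gamma_f=g_f^p\mu$, where $g_f$ is the minimal $p$-weak upper gradient. See \cite{BjBj} for the axioms.

(b) A regular local $p$-Dirichlet space \cite[Section 2]{EB} whose closed balls are compact gives a local $p$-energy, once functions are replaced by their quasicontinuous representatives. Regularity gives (E5). For (E3), recall that a quasicontinuous function which is constant a.e.\ in an open set is constant quasieverywhere there, and that in this setting lower semicontinuity holds on every Borel set. Apply the latter to $(g-\|g\|_\infty e_n)_+$, where $g\ge0$ is bounded, $e_n=1$ near a set of capacity zero and $e_n\to0$ in $\F$. This shows that such sets carry no energy. Applied to quasi-uniform continuous approximations of $f$, flattened near the level $a$, it gives $\Gamma_f(\{f=a\})=0$.
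\end{example}

By (E1), $\Gamma_f=\Gamma_g$ on every set where $\Gamma_{f-g}$ vanishes, and in particular on $\{f-g=a\}$. We refer to this as locality. Let $a\ge0$, and let $\varphi$ be either $(f-g-a)_+$ or $\max\{-a,\min\{f-g,a\}\}$. Then $(\Gamma_{f-\varphi},\Gamma_{g+\varphi})$ equals $(\Gamma_g,\Gamma_f)$ on a Borel set and $(\Gamma_f,\Gamma_g)$ on its complement. Hence
\begin{equation}\label{eq:swap}
\E(f-\varphi)+\E(g+\varphi)=\E(f)+\E(g).
\end{equation}
We also use Maz'ya's truncations \cite{Ma}, $T_j(s)=\min\{1,2^{-j}(s-2^j)_+\}$ for $j\in\mathbb Z$. For $f\in\F$ and any Borel measure $\omega$,
\begin{equation}\label{eq:trunc}
\sum_j2^{jp}\Gamma_{T_j(f)}\le\Gamma_f,\qquad \int f_+^p\,d\omega\le4^p\sum_j2^{jp}\omega(\{T_j(f)=1\}).
\end{equation}

\begin{lemma}\label{lem:product}
Let $\phi,w\in\F$ with $0\le\phi\le1$, $w\ge0$ and $\int w^p\,d\Gamma_\phi<\infty$. Then $\phi w\in\F$ and $\Gamma_{\phi w}\le c(\Gamma_w+w^p\Gamma_\phi)$.
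\end{lemma}

\begin{proof}
If $|f|,|g|\le1$, the identity $4fg=(f+g)^2-(f-g)^2$ gives $fg\in\F$ and $\Gamma_{fg}\le c(\Gamma_f+\Gamma_g)$. Thus $\Gamma_{\phi\min\{w,k\}}\le c(\Gamma_w+k^p\Gamma_\phi)$ for $k>0$. For bounded $w$, the claim follows by locality on $\{w=0\}$ and on the sets $\{k/2<w\le k\}$, $k=2^j$. In general, the bounded case applied to $\min\{w,n'\}-\min\{w,n\}$ shows that $\phi\min\{w,n\}$ is a Cauchy sequence in $\F$, and we pass to the limit.
\end{proof}

\subsection{Poincar\'e inequalities and cutoff functions}

\begin{definition}\label{def:PI}
The $\Psi$-Poincar\'e inequality holds if there are $c_P$ and $\tau\ge1$ such that
\[
\int_B|f-f_B|^p\dmu\le c_P\Psi(r)\Gamma_f(\tau B)
\]
for all $B=B(x,r)$ and $f\in\F$. The $\Psi$-capacity bound holds if every $B=B(x,r)$ has a cutoff function with $\E(\phi)\le c_C\mu(B)/\Psi(r)$.
\end{definition}

In Example \ref{ex}(a), with $\mu$ doubling and $\Psi(r)=r^p$, Lipschitz functions give the capacity bound. The first condition is then equivalent to a $(1,p)$-Poincar\'e inequality \cite[Theorem 5.1]{HK}.

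In this subsection we assume condition (1) of Theorem \ref{thm:main}. If $f$ equals a constant $a$ on $E\subset B$, then $|a-f_B|^p\mu(E)\le\int_B|f-f_B|^p\dmu$, and so
\begin{equation}\label{eq:PIzero}
\int_B|f-a|^p\dmu\le c\frac{\mu(B)}{\mu(E)}\Psi(r)\Gamma_f(\tau B).
\end{equation}

We need discrete convolutions with a variable radius. Let $\rho:X\to(0,\infty)$ be bounded, bounded away from zero, and $(100\tau)^{-1}$-Lipschitz. Choose a maximal disjoint family of balls $B(x_i,\rho_i/3)$ with $\rho_i=\rho(x_i)$. The balls $B_i=B(x_i,\rho_i)$ cover $X$, and the balls $10\tau B_i$ have bounded overlap. Write $i\sim j$ if $2B_i$ meets $2B_j$. In that case $\rho_j\le2\rho_i$ and $2B_j\subset10B_i$, and each $i$ has a bounded number of such neighbors. The Poincar\'e inequality in $10B_i$ gives
\begin{equation}\label{eq:conv1}
\sum_{j\sim i}\int_{B_i}|f-f_{B_j}|^p\dmu\le c\Psi(\rho_i)\Gamma_f(10\tau B_i).
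\end{equation}
Let $\phi_i$ be cutoff functions for $B_i$ that satisfy the capacity bound, and put $\chi_i=(\phi_i-\max_{j<i}\phi_j)_+$. Then $0\le\chi_i\le\phi_i$, $\sum_i\chi_i=1$ and $\E(\chi_i)\le c\mu(B_i)/\Psi(\rho_i)$. If $\sum_i|b_i|^p\mu(B_i)<\infty$, then
\begin{equation}\label{eq:conv2}
\E\Bigl(\sum_ib_i\chi_i\Bigr)\le c\sum_i\sum_{j\sim i}|b_i-b_j|^p\frac{\mu(B_i)}{\Psi(\rho_i)}.
\end{equation}
For finite sums this holds because the function equals $b_i+\sum_{j\sim i}(b_j-b_i)\chi_j$ in $B_i$. The general case follows from (E4).

The next argument is of the same type as the one for $N^{1,p}$ in \cite{AHM}.

\begin{lemma}\label{lem:refl}
$\F$ is reflexive.
\end{lemma}

\begin{proof}
Take $\rho\equiv1/n$, and let $N_n(f)^p$ be the double sum in \eqref{eq:conv2} with $b_i=f_{B_i}$. By \eqref{eq:conv1}, $N_n(f)^p\le c\E(f)$ and $\sum_if_{B_i}\chi_i\to f$ in $L^p(X)$. By \eqref{eq:conv2} and (E4), $\E(f)\le c\liminf_nN_n(f)^p$. So the limit of $(\|f\|_p^p+N_n(f)^p)^{1/p}$ along a free ultrafilter is an equivalent norm on $\F$. It satisfies Clarkson's inequalities and is therefore uniformly convex.
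\end{proof}

The following lemma and both steps of its proof are due to Eriksson-Bique \cite{EB}, who credits Anttila and Murugan for ideas in the second step.

\begin{lemma}\label{lem:CS}
Let $\phi$ have least energy among the cutoff functions for $B=B(x,r)$. Then, for every $f\in\F$,
\[
\int|f|^p\,d\Gamma_\phi\le c\,\Gamma_f(3B)+\frac c{\Psi(r)}\int_{3B}|f|^p\dmu.
\]
\end{lemma}

\begin{proof}
Denote the right-hand side, with $c=1$, by $S$. We first find $g\in\F$ with $g=f$ a.e.\ in $B$, $g=0$ a.e.\ outside $2B$, and $\E(g)\le cS$. For $0<\delta\le r$ take
\[
\rho(y)=(\delta+\min\{\dist(y,B),r\})/(100\tau).
\]
Let $b_i=f_{B_i}$ if $x_i\in\frac32B$ and $b_i=0$ otherwise, and put $g_\delta=\sum_ib_i\chi_i$. Then $g_\delta$ vanishes outside $2B$, and $\|g_\delta\|_p\le c\|f\|_p$. In \eqref{eq:conv2}, the pairs with both centers in $\frac32B$ contribute at most $c\Gamma_f(2B)$, by \eqref{eq:conv1}. If exactly one center lies in $\frac32B$, both radii are comparable to $r$, so these pairs contribute at most $c\Psi(r)^{-1}\int_{2B}|f|^p\dmu$. If $B_i$ meets $B$, then $\rho_i\le\delta$ and all its neighbors are centered in $\frac32B$. Hence $\int_B|f-g_\delta|^p\dmu\le c\Psi(\delta)\E(f)$. We take for $g$ a weak limit in $L^p(X)$ of a sequence $g_\delta$ with $\delta\to0$.

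Next let $h\in\F$, $0\le h\le1$. If $h=0$ a.e.\ outside $2B$, then $\max\{\phi,h\}$ is a cutoff function for $B$. Minimality and locality give $\Gamma_\phi(\{h>\phi\})\le\Gamma_h(\{h>\phi\})$. If instead $h=0$ a.e.\ in $B$, we compare with $\phi-(\phi+h-1)_+$ and get $\Gamma_\phi(\{\phi+h>1\})\le\Gamma_h(\{\phi>0\})$. Since $\Gamma_\phi$ does not charge $\{\phi=0\}$ or $\{\phi=1\}$, in both cases
\[
\Gamma_\phi(\{h=1\})\le\Gamma_h(3B).
\]
Apply this to $h=T_j(|g|)$ and to $h=T_j(|f-g|)$. By \eqref{eq:trunc},
\[
\int(|g|^p+|f-g|^p)\,d\Gamma_\phi\le c\bigl(\Gamma_g(3B)+\Gamma_{f-g}(3B)\bigr)\le cS.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:annulus}
Let $B_s=B(x,s)$ and $0<s<s'$. There is $\phi\in\F$ with $0\le\phi\le1$, equal to $1$ a.e.\ in $B_s$ and to $0$ a.e.\ outside some $B_{s''}$ with $s''<s'$, such that for all $f\in\F$,
\[
\int|f|^p\,d\Gamma_\phi\le c\,\Gamma_f(B_{s'}\setminus B_s)+\frac c{\Psi(s'-s)}\int_{B_{s'}}|f|^p\dmu.
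\]
\end{lemma}

\begin{proof}
Let $\rho=(s'-s)/20$ and $\bar s=(s+s')/2$. Take a maximal $\rho$-separated set $\{y_i\}$ in $B_{\bar s}$, and let $\phi=\max_i\phi_i$, where $\phi_i$ is given by Lemma \ref{lem:CS} for $B(y_i,\rho)$. Then $\Gamma_\phi\le\sum_i\Gamma_{\phi_i}$ and $\Gamma_\phi(B_{\bar s})=0$. So only the indices with $B(y_i,3\rho)\not\subset B_{\bar s}$ contribute. These balls lie in $B_{s'}\setminus B_s$ and have bounded overlap, and we sum the estimates of Lemma \ref{lem:CS}.
\end{proof}

\subsection{Parabolic spaces}
Let $\nu$ be the product of $\mu$ and Lebesgue measure. For a bounded open interval $I$, let $\F(I)$ be the space of $u\in L^p(I;L^p(X))$ with $\int_I\E(u(t))\dt<\infty$. The integrand is measurable by (E4). Likewise $t\mapsto\|u(t)-g\|_\F$ is measurable for each $g\in\F$. Hence $\F(I)$ is the Bochner space $L^p(I;\F)$ whenever $\F$ is separable. This is the case if $\F$ is reflexive, because the adjoint of the injection $\F\to L^p(X)$ then has dense range, so that $\F^*$ is separable.

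We call $t$ a Lebesgue time of $u$ if $h^{-1}\int_{t-h}^{t+h}\|u(s)-u(t)\|_p^p\,ds\to0$ as $h\to0$. Almost every $t\in I$ is one.

\section{Doubly nonlinear equations}\label{sec:eq}

We use the variational formulation of \cite{EK,El}.

\begin{definition}\label{def:sol}
A nonnegative $u\in\F(I)$ is a solution of \eqref{eq:PDE} in $B\times I$ if
\begin{equation}\label{eq:var}
p\int u^q\partial_t\varphi\dnu+\int_I\E(u)\dt\le\int_I\E(u+\varphi)\dt
\end{equation}
for every $\varphi\in\F(I)$ with $\partial_t\varphi\in L^{q+1}(\nu)$ that vanishes outside $\lambda B\times I'$ for some $\lambda<1$ and $I'\Subset I$. If $I$ is unbounded, we require this on every bounded subinterval.
\end{definition}

By locality, only the values of $u$ in $B$ matter. A Newtonian solution defined only in $B$ fits this definition in any smaller concentric ball, after multiplication by a Lipschitz cutoff.

\begin{definition}\label{def:PHI}
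Let $q=p-1$. The parabolic Harnack inequality with time scale $\Psi$ holds if there are $A,c_H\ge1$ and $0<a_1<\dots<a_5$ such that every solution in $B(x,Ar)\times(0,a_5\Psi(r))$ satisfies
\[
\esssup_{B(x,r)\times(a_1\Psi(r),a_2\Psi(r))}u\le c_H\essinf_{B(x,r)\times(a_3\Psi(r),a_4\Psi(r))}u.
\]
\end{definition}

After a shift in time, the inequality in \cite{EK} has this form with $A=4$. The next definition is the inequality of \cite{El}, required only at almost every point.

\begin{definition}\label{def:IHI}
Let $m=p-1-q>0$. The intrinsic Harnack inequality holds if there are $c_1>0$ and $c_2\ge1$ with the following property. Let $u$ be a solution in a cylinder $Q$ and let $r>0$. For almost every $(x_0,t_0)$ such that $k=u(x_0,t_0)>0$ and
\[
B(x_0,4r)\times(t_0-c_1k^{-m}(4r)^p,t_0+c_1k^{-m}(4r)^p)\subset Q,
\]
we have $u\ge k/c_2$ a.e.\ in $B(x_0,r)\times(t_0+\frac12c_1k^{-m}r^p,t_0+c_1k^{-m}r^p)$.
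\end{definition}

\emph{In the rest of this section and in Section \ref{sec:PHI}, $q=p-1$ and condition (1) of Theorem \ref{thm:main} holds.} By Lemma \ref{lem:refl}, $\F(I)=L^p(I;\F)$. Positive multiples of solutions are solutions.

\subsection{Time mollification}

\begin{lemma}\label{lem:chain}
Let $u$ be a solution in $B\times I$. Let $\Theta(x,s)$ be nondecreasing in $s\ge0$, with $|\Theta|\le C(1+s)$, and let $\partial_sH=(p-1)s^{p-2}\Theta$ with $H(\cdot,0)$ bounded. Suppose that $\Theta$ and $H$ vanish for $x$ outside $\lambda B$, where $\lambda<1$, and that $\Theta(\cdot,u)\in\F(I)$. Then, in the sense of distributions,
\[
p\frac d{dt}\int H(\cdot,u)\dmu\le\E(u-\Theta(\cdot,u))-\E(u).
\]
This inequality may be integrated between any two Lebesgue times of $u$.
\end{lemma}

\begin{proof}
Let $\xi\in C_0^\infty(I)$, $0\le\xi\le1$, and put $\eta=-\xi\Theta(\cdot,u)$. We test \eqref{eq:var} with $\varphi_h(t)=h^{-1}\int_t^{t+h}\eta\,ds$, which tends to $\eta$ in $L^p(I;\F)$. Monotonicity gives $(a^{p-1}-b^{p-1})\Theta(x,a)\ge H(x,a)-H(x,b)$. Therefore
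\begin{align*}
\int u^{p-1}\partial_t\varphi_h\dnu&=\int\frac{u(t)^{p-1}-u(t-h)^{p-1}}h\,\xi(t)\Theta(\cdot,u(t))\dnu\\
&\ge\int\frac{\xi(t)-\xi(t+h)}hH(\cdot,u(t))\dnu.
\end{align*}
Let $h\to0$ and use $\E(u+\eta)\le(1-\xi)\E(u)+\xi\E(u-\Theta(\cdot,u))$. This proves the inequality. The last claim holds because $v\mapsto\int H(\cdot,v)\dmu$ is continuous on nonnegative $v\in L^p(X)$ and grows at most like $1+\|v\|_p^p$.
\end{proof}

\subsection{Energy estimates}
The first estimate compares $u$ with an obstacle. For $s,\psi\ge0$ let
\[
L(s,\psi)=p(p-1)\int_0^s\ell^{p-2}(\psi-\ell)_+\,d\ell.
\]
Then $0\le L\le\min\{\psi^p,p\psi s^{p-1}\}$, and $L=\psi^p$ for $s\ge\psi$. Let $\psi\in\F$ be nonnegative and bounded, and let it vanish outside $\lambda B$ for some $\lambda<1$. Lemma \ref{lem:chain} with $\Theta=-(\psi-s)_+$, together with \eqref{eq:swap}, gives
\begin{equation}\label{eq:obstacle}
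\frac d{dt}\int L(u,\psi)\dmu\ge\E(\min\{u,\psi\})-\E(\psi).
\end{equation}

The second estimate is a Caccioppoli inequality. For $k>0$ let
\[
G_\pm(s,k)=\pm(p-1)\int_k^s\ell^{p-2}(\ell-k)_\pm\,d\ell\ge0.
\]

\begin{lemma}\label{lem:cacc}
Let $u$ be a solution in $B_R\times(t_1,t_2)$, where $B_s=B(x,s)$. Let $0<r<R$, $t_1<t_1'<t_2$, $w=(u-k)_\pm$ and $G=G_\pm(u,k)$. Then
\[
\esssup_{t_1'<t<t_2}\int_{B_r}G\dmu+\int_{t_1'}^{t_2}\Gamma_w(B_r)\dt\le c\int_{B_R\times(t_1,t_2)}\Bigl(\frac{w^p}{\Psi(R-r)}+\frac G{t_1'-t_1}\Bigr)\dnu.
\]
\end{lemma}

\begin{proof}
We regard $w$ as $(u-k\chi)_\pm\in\F$, where $\chi$ is a cutoff function for $B_R$. For $r\le s<s'\le R$, take $\phi$ from Lemma \ref{lem:annulus} and let $\Theta(\cdot,\ell)=\pm\phi(\ell-k)_\pm$. By Lemmas \ref{lem:product} and \ref{lem:annulus}, $\Theta(\cdot,u)=\pm\phi w$ belongs to $\F((t_1,t_2))$.

Fix a time and let $E=\{w>0\}\cap B_{s'}$. The measure $\Gamma_{\phi w}$ vanishes outside $E$. On $E$ we have $\Gamma_u=\Gamma_w$ and $\Gamma_{u\mp\phi w}=\Gamma_{w-\phi w}$, and the last measure vanishes on $B_s$. Hence Lemmas \ref{lem:chain}, \ref{lem:product} and \ref{lem:annulus} give
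\begin{equation}\label{eq:hole}
p\frac d{dt}\int\phi G\dmu+\Gamma_w(B_s)\le c\,\Gamma_w(B_{s'}\setminus B_s)+\frac c{\Psi(s'-s)}\int_{B_R}w^p\dmu.
\end{equation}
Let $\xi(t)$ vanish near $t_1$ and equal $1$ for $t\ge t_1'$, with $0\le\xi'\le2/(t_1'-t_1)$. Put $F(s)=\int_{t_1}^{t_2}\xi\,\Gamma_w(B_s)\dt$, and let $S$ be the integral on the right-hand side of the claim. Multiplying \eqref{eq:hole} by $\xi$ and integrating, we get
\[
F(s)\le c(F(s')-F(s))+c\Bigl(\frac{R-r}{s'-s}\Bigr)^{\beta_2}S.
\]
We add $cF(s)$ to both sides, divide by $1+c$, and apply Lemma \ref{lem:iter}. This gives $F((r+R)/2)\le cS$. The supremum is bounded by using \eqref{eq:hole} once more, with $s=r$ and $s'=(r+R)/2$.
\end{proof}

\section{Doubling, Poincar\'e and capacity imply parabolic Harnack}\label{sec:PHI}

\subsection{A De Giorgi lemma}

\begin{lemma}\label{lem:DG}
For each $0<\theta\le1$ there is $\gamma=\gamma(\theta)\in(0,1)$ with the following property. Let $\theta\Psi(r)\le h\le\Psi(r)$ and $k>0$. Let $u$ be a solution in $Q=B(x,2r)\times(t_0-2h,t_0)$, and let $Q'=B(x,r)\times(t_0-h,t_0)$.
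\begin{itemize}
\item[(a)] If $\fint_Qu^p\dnu\le\gamma k^p$, then $u\le k$ a.e.\ in $Q'$.
\item[(b)] If $\nu(\{u<k\}\cap Q)\le\gamma\nu(Q)$, then $u\ge k/2$ a.e.\ in $Q'$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $k=1$. In (a) use the sign $+$ and $k_n=1-2^{-n-1}$. In (b) use the sign $-$ and $k_n=\frac12+2^{-n-1}$. Put $B=B(x,r)$, $B_n=(1+2^{-n})B$, $I_n=(t_0-(1+2^{-n})h,t_0)$, $w_n=(u-k_n)_\pm$ and
\[
Y_n=\frac1{h\mu(B)}\int_{B_n\times I_n}\bigl(w_n^p+\mathbf 1_{\{w_n>0\}}\bigr)\dnu.
\]
Then $Y_0\le c\gamma$, and it suffices to show that $Y_n\to0$.

Let $\tilde w$ be the truncation at the level $(k_n+k_{n+1})/2$, and let $\tilde B$ be the ball whose radius is the mean of the radii of $B_n$ and $B_{n+1}$. All levels lie in $[\frac12,1]$. Hence $G_\pm(u,k_n)\le c(w_n^p+\mathbf 1_{\{w_n>0\}})$, while $G_\pm(u,k_n)\ge4^{-n}/c$ on $\{\tilde w>0\}$. Lemma \ref{lem:cacc} provides a constant $b>1$ such that
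\begin{equation}\label{eq:DG}
\esssup_{t\in I_{n+1}}\mu(\{\tilde w(t)>0\}\cap\tilde B)+\int_{I_{n+1}}\Gamma_{\tilde w}(\tilde B)\dt\le b^{n+1}Y_n\mu(B).
\end{equation}
Let $0<\eta\le1/(8\tau)$ and $\rho=\eta^{n+1}r$, so that $B(y,\tau\rho)\subset\tilde B$ for $y\in B_{n+1}$. Suppose that
\begin{equation}\label{eq:small}
b^{n+1}Y_n\le\eta^{d_\mu(n+1)}/(2c),
\end{equation}
with $c$ as in \eqref{eq:VD}. Then, for a.e.\ $t\in I_{n+1}$, $\tilde w(t)$ vanishes on at least half of each such ball $B(y,\rho)$. Summing \eqref{eq:PIzero} over a maximal $\rho$-separated subset of $B_{n+1}$ gives
\[
\int_{B_{n+1}}\tilde w(t)^p\dmu\le c\Psi(\rho)\Gamma_{\tilde w(t)}(\tilde B).
\]
Since $w_{n+1}^p+\mathbf 1_{\{w_{n+1}>0\}}\le c2^{np}\tilde w^p$, it follows from \eqref{eq:DG} that
\[
Y_{n+1}\le c\theta^{-1}(2^pb\eta^{\beta_1})^{n+1}Y_n\le2^{-n-1}Y_n,
\]
once $\eta$ is fixed small enough. Thus $Y_n\le2^{-n(n+1)/2}Y_0$ as long as \eqref{eq:small} has held at all earlier steps. For small $\gamma$ this bound implies \eqref{eq:small} for every $n$, and the induction goes through.
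\end{proof}

\subsection{Expansion of positivity}

\begin{proposition}\label{prop:exp}
Let $0<\alpha\le1$ and $0<\delta\le\min\{1,\alpha/(2c_C)\}$. There is $\lambda=\lambda(\alpha,\delta)\in(0,1)$ with the following property. Let $B=B(x,r)$, let $u$ be a solution in $9\tau B\times I$, and let $t_0$ be a Lebesgue time with $[t_0,t_0+\delta\Psi(r)]\subset I$. If $k>0$ and
\[
\mu(\{u(t_0)\ge k\}\cap B)\ge\alpha\mu(B),
\]
then $u\ge\lambda k$ a.e.\ in $2B\times(t_0+\frac12\delta\Psi(r),t_0+\delta\Psi(r))$.
\end{proposition}

\begin{proof}
Write $I_0=(t_0,t_0+\delta\Psi(r))$. Apply \eqref{eq:obstacle} with $\psi=k\phi$, where $\phi$ is a cutoff function for $B$ that satisfies the capacity bound. For a.e.\ $t\in I_0$ and any $\epsilon>0$,
\[
\frac\alpha2k^p\mu(B)\le\int L(u(t),\psi)\dmu\le p\epsilon^{p-1}k^p\mu(2B)+k^p\mu(\{u(t)\ge\epsilon k\}\cap2B).
\]
Choosing $\epsilon$ so that $pc_\mu\epsilon^{p-1}=\alpha/4$, we obtain
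\begin{equation}\label{eq:prop}
\mu(\{u(t)\ge\epsilon k\}\cap2B)\ge\tfrac\alpha4\mu(B).
\end{equation}
Next apply \eqref{eq:obstacle} with $\psi$ equal to $l$ times such a cutoff function for $4\tau B$. This gives
\begin{equation}\label{eq:levels}
\int_{I_0}\Gamma_{\min\{u,l\}}(4\tau B)\dt\le cl^p\mu(B)\qquad\text{for all }l>0.
\end{equation}
Let $l_j=2^{-j}\epsilon k$ and, for $J\ge1$,
\[
w=\sum_{j=0}^{J-1}l_j^{-1}\bigl(\min\{u,l_j\}-\min\{u,l_{j+1}\}\bigr).
\]
Then $w=J/2$ where $u\ge\epsilon k$, and $w=0$ where $u\le l_J$. By locality, $\Gamma_w\le\sum_{j<J}l_j^{-p}\Gamma_{\min\{u,l_j\}}$. We use \eqref{eq:PIzero} in $4B$ with $a=J/2$, together with \eqref{eq:prop} and \eqref{eq:levels}, and find
\[
J^p\nu(\{u\le l_J\}\cap(4B\times I_0))\le\frac c\alpha\Psi(r)\int_{I_0}\Gamma_w(4\tau B)\dt\le\frac{cJ}{\alpha\delta}\nu(4B\times I_0).
\]
As $p>1$, we can fix $J=J(\alpha,\delta)$ so large that Lemma \ref{lem:DG}(b) applies in $4B\times I_0$ at the level $l_J$.
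\end{proof}

\subsection{The Harnack inequality}

\begin{theorem}\label{thm:PHI}
Let $0<\theta<1$, $B=B(x,r)$ and $|I|\le\Psi(r)/\theta$. Let $J^-,J^+\subset I$ be open intervals, with $J^-$ before $J^+$, at distance at least $\theta\Psi(r)$ from each other and from the endpoints of $I$. If $u$ is a solution in $30\tau B\times I$, then
\[
\esssup_{B\times J^-}u\le c(\theta)\essinf_{B\times J^+}u.
\]
If $X$ is geodesic, $30\tau$ may be replaced by any $A>1$, and the constant then also depends on $A$.
\end{theorem}

\begin{proof}
Constants may depend on $\theta$. Let $M_0=\essinf_{B\times J^+}u$, $t^-=\sup J^-$ and $\alpha=2^{-p}\gamma(1)$, with $\gamma$ from Lemma \ref{lem:DG}. Fix $\delta$ as in Proposition \ref{prop:exp}, so small that $\delta\sum_{j\ge0}\Psi(2^{-j}3r)\le\theta\Psi(r)/2$, and let $\lambda=\lambda(\alpha,\delta)$.

We claim that there is $N>0$ such that, for $y\in2B$, $\rho\le r$ and any Lebesgue time $s\in I$ with $s<t^-$,
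\begin{equation}\label{eq:claim}
\mu(\{u(s)\ge k\}\cap B(y,\rho))\ge\alpha\mu(B(y,\rho))\quad\text{implies}\quad k\le c(r/\rho)^NM_0.
\end{equation}
Let $n$ be the least integer with $2^n\rho\ge3r$. Apply Proposition \ref{prop:exp} successively in $B(y,2^j\rho)$ for $0\le j<n$. We reach a Lebesgue time $s'<t^-+\theta\Psi(r)/2$ at which $u\ge\lambda^nk$ a.e.\ in $B(y,3r)\supset B$. Repeated applications in $B$ then show, by induction on $l\ge1$, that $u\ge\lambda^{n+l}k$ a.e.\ in $B$ at almost all times in
\[
(s'+\tfrac12l\delta\Psi(r),s'+l\delta\Psi(r))
\]
that precede $\sup J^+$. The intervals with $2\le l\le1+1/(\delta\theta)$ cover $J^+$. Hence $\lambda^nk\le cM_0$, which proves \eqref{eq:claim}.

For $0\le\sigma\le1$ let $M(\sigma)$ be the essential supremum of $u$ over
\[
Q_\sigma=(1+\sigma)B\times(\inf J^--\tfrac12\sigma\theta\Psi(r),t^-).
\]
It is finite by Lemma \ref{lem:DG}(a). Given $\sigma<\sigma'$, put $\rho=(\sigma'-\sigma)^br/c$, where $b=\max\{1,1/\beta_1\}$. If $c$ is large, then $2\rho\le r$ and
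\[
Q=B(y,2\rho)\times(s-2\Psi(\rho),s)\subset Q_{\sigma'}\qquad\text{for all }(y,s)\in Q_\sigma.
\]
If $k>c(r/\rho)^NM_0$, then \eqref{eq:claim} gives $\nu(\{u\ge k\}\cap Q)\le\alpha\nu(Q)$. Thus $\fint_Qu^p\dnu\le k^p+\alpha M(\sigma')^p$. By Lemma \ref{lem:DG}(a), $u\le ck+M(\sigma')/2$ a.e.\ in $B(y,\rho)\times(s-\Psi(\rho),s)$. Countably many of these cylinders cover $Q_\sigma$, and so
\[
M(\sigma)\le\tfrac12M(\sigma')+c(\sigma'-\sigma)^{-bN}M_0.
\]
Lemma \ref{lem:iter} gives $M(0)\le cM_0$.

Finally let $X$ be geodesic, and put $\rho=\min\{1,A-1\}r/(30\tau)$. Any two points of $B$ are joined, through $x$, by a chain $y_0,\dots,y_n$ in $B$ with $d(y_i,y_{i+1})<\rho$, where $n$ depends only on $A$ and $\tau$. Insert $n$ evenly spaced intervals between $J^-$ and $J^+$, and apply the first part successively in the balls $B(y_i,\rho)$.
\end{proof}

\section{Existence for a Cauchy--Dirichlet problem}\label{sec:exist}

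From here on we no longer assume doubling, the Poincar\'e inequality or the capacity bound, and $0<q\le p-1$. The solutions that we construct are bounded away from zero, which makes the nonlinearity in time bi-Lipschitz.

We use the Crandall--Liggett theorem \cite{CL} in the following form. Let $\mathcal A$ be a multivalued operator in a Banach space. Suppose that, for all $h>0$, the map $(\mathrm{Id}+h\mathcal A)^{-1}$ is nonexpansive and is defined on the closure of the domain of $\mathcal A$. Then, for $w$ in this closure, $(\mathrm{Id}+h\mathcal A)^{-\lceil t/h\rceil}w$ converges as $h\to0$ to a continuous function of $t\ge0$, locally uniformly in $t$.

\begin{proposition}\label{prop:exist}
Let $D$ be a ball, $0<\epsilon\le1$, and $f\in\F$ with $0\le f\le1$. Put
\[
\K=\{v\in\F:0\le v\le1,\ v=f\text{ a.e.\ outside }D\},
\]
and let $\chi$ be a cutoff function for $2D$. There is a continuous map $u:\R\to L^p(X)$, with values in $\K$ and with $u(t)=f$ for $t\le0$, that has the following properties.
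\begin{itemize}
\item[(i)] $U=u+\epsilon\chi$ is a solution in $D\times(0,\infty)$. It is also a solution in $B\times\R$ for every ball $B\subset D$ in which $f$ is a.e.\ constant.
\item[(ii)] There is $c_\epsilon=c(p,q,\epsilon)$ such that, for all $v\in\K$ and $t>0$,
\[
c_\epsilon^{-1}\|u(t)-v\|_2^2+\int_0^t(\E(u)-\E(v))\,ds\le c_\epsilon\|f-v\|_2^2.
\]
\item[(iii)] If $\Lambda\ge0$ and $\E(f)\le\E(v)+\Lambda\|f-v\|_1$ for all $v\in\K$, then $|u(t)-f|\le2\Lambda t/(q\epsilon^q)$ for $t>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\zeta(s)=(s+\epsilon)^q$ on $[0,1]$, so that $\zeta'\ge q\epsilon^q/2$. Extend $\zeta$ to an increasing bi-Lipschitz function on $\R$, with primitive $Z$. Define an operator $\mathcal A$ in $L^1(D)$ by declaring that $\xi\in\mathcal A(\zeta(v))$ if $v\in\K$, $\xi\in L^\infty(D)$ and
\begin{equation}\label{eq:subdiff}
\E(v)+p\int_D\xi\varphi\dmu\le\E(v+\varphi)
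\end{equation}
for all bounded $\varphi\in\F$ that vanish a.e.\ outside $D$.

Let $h>0$ and $\zeta(0)\le w\le\zeta(1)$. Let $v$ minimize
\[
\E(v)+\frac ph\int_D(Z(v)-wv)\dmu
\]
over $\K$. Truncation to $[0,1]$ does not increase either term, so we may compare $v$ with $v+s\varphi$. Using $\E(v+s\varphi)\le(1-s)\E(v)+s\E(v+\varphi)$ and letting $s\downarrow0$, we get \eqref{eq:subdiff} with $\xi=(w-\zeta(v))/h$. Hence $w$ lies in the range of $\mathrm{Id}+h\mathcal A$.

Now let $\xi\in\mathcal A(\zeta(v))$, $\xi'\in\mathcal A(\zeta(v'))$ and $\varphi=\max\{-a,\min\{v-v',a\}\}$. Use $-\varphi$ in \eqref{eq:subdiff} for $v$, and $\varphi$ for $v'$. By \eqref{eq:swap}, $\int(\xi-\xi')\varphi\dmu\ge0$. Dividing by $a$ and letting $a\to0$ gives $\int(\xi-\xi')\operatorname{sgn}(v-v')\dmu\ge0$. Therefore
\[
\|\zeta(v)-\zeta(v')\|_{L^1(D)}\le\|\zeta(v)-\zeta(v')+h(\xi-\xi')\|_{L^1(D)},
\]
and the resolvents are nonexpansive.

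Define $v_0=f$ and $\zeta(v_i)=(\mathrm{Id}+h\mathcal A)^{-1}\zeta(v_{i-1})$, and put $\xi_i=(\zeta(v_{i-1})-\zeta(v_i))/h$. Taking $\varphi=v_{i-1}-v_i$ in \eqref{eq:subdiff} and summing, we obtain
\begin{equation}\label{eq:discrete}
\E(v_i)\le\E(f),\qquad\sum_{i\ge1}h\|\xi_i\|_2^2\le c_\epsilon\E(f).
\end{equation}
In particular $\zeta(v_1)\to\zeta(f)$ as $h\to0$, so $\zeta(f)$ lies in the closure of the domain of $\mathcal A$. Let $u_h(t)=v_{\lceil t/h\rceil}$ for $t>0$, and $u_h(t)=f$ for $t\le0$. By the Crandall--Liggett theorem, $u_h$ converges in $L^1(D)$, locally uniformly in $t$, to a continuous limit $u$. As $0\le u_h\le1$, convergence and continuity also hold in $L^2(D)$ and $L^p(D)$. By (E4) and \eqref{eq:discrete}, $u(t)\in\K$ and $\E(u(t))\le\E(f)$. Moreover, the step functions $-\xi_{\lceil t/h\rceil}$, extended by zero to $t\le0$, converge weakly to $\partial_t\zeta(u)$ in $L^2(D\times\R)$.

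Let $I\subset(0,\infty)$ be bounded, and let $v\in\F(I)$ be bounded with $v=f$ outside $D$. Take $\varphi=v(t)-u_h(t)$ in \eqref{eq:subdiff}, integrate over $I$, and let $h\to0$. By (E4) and Fatou's lemma,
\begin{equation}\label{eq:strong}
\int_I\E(u)\dt\le\int_I\E(v)\dt+p\int_{D\times I}\partial_t\zeta(u)\,(v-u)\dnu.
\end{equation}
If $v\in\K$ does not depend on time, then $\partial_t\zeta(u)(u-v)$ is the time derivative of $\int_v^u(s-v)\zeta'(s)\,ds$. This quantity is comparable to $(u-v)^2$, and (ii) follows.

To prove (i), let $\varphi$ be a bounded test function. Take $v=u+\varphi$ in \eqref{eq:strong} and integrate by parts in time. We have $\zeta(u)=U^q$ in $D$ and, by locality, $\E(U+\varphi)-\E(U)=\E(u+\varphi)-\E(u)$. This gives \eqref{eq:var} for $U$. If $f$ is constant in $B$ and $\varphi$ is a test function in $B\times\R$, then for $t<0$ we have $\E(f)\le\E(f+\varphi)$ and $\partial_t\zeta(u)=0$. So \eqref{eq:strong}, with $v=u+\varphi$, holds on every bounded interval, and we conclude in the same way. A general $\varphi$ is approximated by its truncations $\varphi_n$ at the levels $\pm n$. Indeed, $\partial_t\varphi_n\to\partial_t\varphi$ in $L^{q+1}$, and $\E(\varphi-\varphi_n)=\Gamma_\varphi(\{|\varphi|>n\})\to0$ with dominated convergence in time.

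For (iii), let $b_i=2\Lambda ih/(q\epsilon^q)$ and suppose that $v_{i-1}\le f+b_{i-1}$. Put $\varphi=(v_i-f-b_i)_+$, so that $f+\varphi\in\K$. Combining \eqref{eq:subdiff} for $v_i$ and $-\varphi$ with the hypothesis on $f$ and \eqref{eq:swap}, we get
\[
\int_D(p\xi_i+\Lambda)\varphi\dmu\ge0.
\]
On $\{\varphi>0\}$ we have $v_i-v_{i-1}>b_i-b_{i-1}$, and hence $\xi_i<-\Lambda$. Thus $\varphi=0$, that is, $v_i\le f+b_i$. The bound $v_i\ge f-b_i$ follows in the same way from $\varphi=(f-v_i-b_i)_+$. Now let $h\to0$.
\end{proof}

\section{Parabolic Harnack implies volume doubling}\label{sec:VD}

\subsection{Trudinger's equation}
As in the linear theory, we extend a solution with constant initial values to negative times.

\begin{theorem}\label{thm:VD}
The parabolic Harnack inequality with time scale $\Psi$ implies that $\mu$ is doubling and that the $\Psi$-capacity bound holds.
\end{theorem}

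\begin{proof}
Let $B=B(x,r)$, and let $f$ be a cutoff function for $AB$. Let $u$ and $U$ be given by Proposition \ref{prop:exist}, where $D$ is $2AB$ or $4A^2B$ and $\epsilon$ is chosen below. Then $U$ is a solution in $AB\times\R$, and $U\ge1$ in $B\times(-\infty,0)$.

If $U\ge l$ in $B\times(-\infty,s)$, the time translates of the Harnack inequality give $U\ge l/c_H$ in $B\times(-\infty,s+(a_4-a_1)\Psi(r))$. After a bounded number of steps,
\[
U\ge\kappa\quad\text{a.e.\ in }B\times\bigl(0,(1+a_2)\Psi(4Ar)\bigr),
\]
where $\kappa\in(0,1]$ does not depend on $\epsilon$ or $D$. Fix $\epsilon=\kappa/(2c_H)$. Since $0\in\K$, Proposition \ref{prop:exist}(ii) gives
\begin{equation}\label{eq:mass}
\|u(t)\|_2^2+\int_0^t\E(u)\,ds\le c\mu(2AB),\qquad t>0.
\end{equation}

Take $D=4A^2B$. The Harnack inequality for the ball $4AB$ shows that, at some time, $u\ge\kappa/c_H-\epsilon=\epsilon$ a.e.\ in $4AB$. By \eqref{eq:mass}, $\mu(4AB)\le c\mu(2AB)$. Hence $\mu$ is doubling.

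Now take $D=2AB$. By \eqref{eq:mass} and doubling, there is $t\in(0,\Psi(r))$ with $\E(u(t))\le c\mu(B)/\Psi(r)$ and $u(t)\ge\epsilon$ a.e.\ in $B$. The function $\min\{u(t)/\epsilon,1\}$ equals $1$ in $B$ and vanishes outside $2AB$. To obtain a cutoff function for a ball of radius $R$, cover it by a bounded number of balls of radius $R/(2A)$ centered in it, and take the maximum of the corresponding functions.
\end{proof}

\subsection{Slow diffusion}
In this subsection $X$ is geodesic, $\F=N^{1,p}(X)$, $m=p-1-q>0$, and the intrinsic Harnack inequality holds. We call $v\in\F$, $0\le v\le1$, a $\Lambda$-minimizer in a ball $D$ if
\[
\E(v)\le\E(w)+\Lambda\|v-w\|_1
\]
for all $w\in\F$ with $0\le w\le1$ and $w=v$ a.e.\ outside $D$. Such functions move slowly under the flow, and so they inherit a Harnack inequality.

\begin{lemma}\label{lem:source}
There is $c_0\in(0,1)$ with the following property. Let $v$ be a $\Lambda$-minimizer in $B(z,9\rho)$, and let $0<l\le1$ satisfy $\Lambda\rho^p\le c_0l^p$. If $v\ge l$ on a subset of $B(z,\rho)$ of positive measure, then $v\ge c_0l$ a.e.\ in $B(z,\rho)$.
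\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:exist} with $f=v$, $D=B(z,9\rho)$ and $\epsilon=l/(4c_2)$. Put $T=c_1l^{-m}(8\rho)^p$. For $t\le3T$, part (iii) gives $|u(t)-v|\le c\Lambda\rho^pl^{1-p}$, which is at most $\epsilon$ if $c_0$ is small. Thus
\[
v\le U\le v+2\epsilon\quad\text{in }D\times(0,3T).
\]
We may therefore apply Definition \ref{def:IHI}, with $r=2\rho$, at a point of $B(z,\rho)\times(T,2T)$ where $U\ge l$. At some time before $3T$ we get $U\ge l/c_2$ a.e.\ in $B(z,\rho)$. Hence $v\ge l/(2c_2)$ a.e.\ in this ball.
\end{proof}

The final iteration in the next proof is of the kind used in \cite{KMR} to derive doubling from a Sobolev inequality.

\begin{theorem}\label{thm:VDslow}
The measure $\mu$ is doubling, with a constant depending only on $p$, $q$, $c_1$ and $c_2$.
\end{theorem}

\begin{proof}
Fix $x$ and $r$, and write $V(s)=\mu(B(x,s))$. For $r/2\le s<s'\le r$ put
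\[
\Lambda=\frac{6V(s')}{(s'-s)^pV(s)}.
\]
The main step is to show that, for some $N\ge2$ depending only on the data,
\begin{equation}\label{eq:key}
V(2r)\le c(\Lambda r^p)^NV(s).
\end{equation}
Define $\rho_0\le r$ by $3\Lambda\rho_0^p=2^{-p}c_0$. Let $n_0=\lceil\log(6r/\rho_0)/\log(21/20)\rceil$, and put
\[
l_*=\tfrac12c_0^{n_0+2},\qquad\lambda=\tfrac12c_0l_*^pr^{-p}.
\]
Then $\lambda\le r^{-p}\le\Lambda$, and $1/l_*$ is bounded by a constant times a fixed power of $\Lambda r^p$.

We first construct a function that is large wherever its source acts. Let $D=B(x,11r)$. For a Borel set $K\subset B(x,s)$, let $v_K$ minimize
\[
J_K(v)=\E(v)+\lambda\int v^2\dmu-\Lambda\int_K\bigl(v-\tfrac12\bigr)\dmu
\]
among $v\in\F$ with $0\le v\le1$ and $v=0$ a.e.\ outside $D$. By convexity, $J_K(v)\ge J_K(v_K)+\lambda\|v-v_K\|_2^2$ for all such $v$. Set
\[
K_0=B(x,s),\qquad K_{n+1}=K_n\cap\{v_{K_n}>\tfrac12\},\qquad K=\bigcap_nK_n.
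\]
Testing with an $(s'-s)^{-1}$-Lipschitz function that equals $1$ in $B(x,s)$ and $0$ outside $B(x,s')$, we find
\[
\min J_{K_0}\le2(s'-s)^{-p}V(s')-\tfrac12\Lambda V(s)<0.
\]
In passing from $K_n$ to $K_{n+1}$ we remove only points where $v_{K_n}\le\frac12$. So $J_{K_{n+1}}(v_{K_n})\le J_{K_n}(v_{K_n})$, and $\min J_{K_n}$ is nonincreasing. Also $|J_{K_n}-J_K|\le\frac12\Lambda\mu(K_n\setminus K)\to0$. It follows that $v_{K_n}\to v:=v_K$ in $L^2(X)$ and that $J_K(v)<0$. Consequently
\begin{equation}\label{eq:v}
\mu(K)>0,\qquad v\ge\tfrac12\text{ a.e.\ in }K,\qquad\lambda\int v^2\dmu\le\Lambda V(s).
\end{equation}

Let $S\subset\overline{B(x,s)}$ be the support of $\mu|_K$. By minimality, $v$ is a $3\Lambda$-minimizer in every ball contained in $D$, and a $2\lambda$-minimizer in those that do not meet $S$. Lemma \ref{lem:source} with $l=\frac12$ gives
\begin{equation}\label{eq:near}
v\ge c_0/2\quad\text{a.e.\ in }B(z,\rho_0),\qquad z\in S.
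\end{equation}
Let $y\in B(x,2r)$ with $\dist(y,S)\ge\rho_0$. Choose $z\in S$ with $d(y,z)\le\dist(y,S)+\rho_0/4$, and let $\gamma$ be a unit speed geodesic from $z$ to $y$. For $t\ge\rho_0/2$ we have $\dist(\gamma(t),S)\ge t-\rho_0/4\ge t/2$. Put
\[
t_0=\rho_0/2,\qquad t_{j+1}=\min\{\tfrac{21}{20}t_j,d(y,z)\},\qquad B_j=B(\gamma(t_j),t_j/20).
\]
Since $d(y,z)<3r$, the ball $B_{n_0}$ is centered at $y$. Consecutive balls intersect, and $B_0$ meets $B(z,\rho_0)$. Each $9B_j$ lies in $D$ and misses $S$. By the choice of $\lambda$, Lemma \ref{lem:source} applies in $B_j$ at every level $l\ge l_*$. Starting from \eqref{eq:near}, we get $v\ge c_0^{j+2}/2$ a.e.\ in $B_j$ for $j\le n_0$.

We have shown that $v\ge l_*$ a.e.\ in a neighborhood of each point of $B(x,2r)$. By \eqref{eq:v}, $\lambda l_*^2V(2r)\le\Lambda V(s)$, and \eqref{eq:key} follows.

Now let $s_n=(1+2^{-n})r/2$ and $Y_n=V(s_n)/V(2r)$. With $s=s_{n+1}$ and $s'=s_n$, inequality \eqref{eq:key} becomes $1\le c\,2^{npN}Y_n^NY_{n+1}^{1-N}$. Hence
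\[
Y_{n+1}\le c\,4^{np}Y_n^{N/(N-1)}.
\]
If $Y_0$ were smaller than a constant depending only on $c$, $p$ and $N$, this would force $Y_n\to0$, see \cite[Lemma 7.1]{Gi}. That is impossible, since $Y_n\ge V(r/2)/V(2r)>0$. Therefore $V(r)\ge V(2r)/c$.
\end{proof}

\section{Parabolic Harnack implies the Poincar\'e inequality}\label{sec:PI}

\begin{theorem}\label{thm:PI}
Assume either the parabolic Harnack inequality with time scale $\Psi$, or the intrinsic Harnack inequality with $\Psi(r)=r^p$. Then the $\Psi$-Poincar\'e inequality holds.
\end{theorem}

\begin{proof}
In both cases there are constants $A$, $0<a_1<a_2\le T$ and $\kappa\in(0,1)$ for which the following alternative holds. If $B=B(x,r)$ and $U$ is a solution in $AB\times(0,\infty)$, then either
\[
U\le\tfrac12\quad\text{a.e.\ in }B\times(a_1\Psi(r),a_2\Psi(r)),
\]
or $U(t)\ge\kappa$ a.e.\ in $B$ for some $t\le T\Psi(r)$. For Definition \ref{def:PHI}, take $T=a_4$ and $\kappa=1/(2c_H)$. For Definition \ref{def:IHI}, used with radius $2r$, take $A=9$, $a_1=2^m8^pc_1$, $a_2=2a_1$, $T=3a_1$ and $\kappa=1/(2c_2)$.

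Let $g\in\F$ with $0\le g\le1$. Apply Proposition \ref{prop:exist} with $f=g$, $D=AB$ and $\epsilon=\kappa/2$. We have $\Gamma_{u(t)}=\Gamma_g$ outside $2D$. So part (ii), with $v=g$, gives
\[
\|u(t)-g\|_2^2\le c\Psi(r)\Gamma_g(2AB),\qquad0<t\le T\Psi(r).
\]
In the first case of the alternative, $|u(t)-g|\ge\frac12$ a.e.\ in $B\cap\{g=1\}$ for some such $t$. In the second, $|u(t)-g|\ge\epsilon$ a.e.\ in $B\cap\{g=0\}$. Therefore
\begin{equation}\label{eq:weakPI}
\min\bigl\{\mu(B\cap\{g=0\}),\mu(B\cap\{g=1\})\bigr\}\le c\Psi(r)\Gamma_g(2AB).
\end{equation}

Now let $f\in\F$, let $M$ be a median of $f$ in $B$, and let $\chi$ be a cutoff function for $2AB$. Each function $g=T_j(\pm(f-M\chi))$ vanishes on at least half of $B$. So the minimum in \eqref{eq:weakPI} equals $\mu(B\cap\{g=1\})$. Summing over $j$ by \eqref{eq:trunc}, we obtain
\[
\int_B|f-f_B|^p\dmu\le2^p\int_B|f-M|^p\dmu\le c\Psi(r)\Gamma_f(2AB).\qedhere
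\]
\end{proof}

It remains to collect the results.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:PHI} shows that (1) implies (2), for any time parameters, with $A=30\tau$ in general and with any $A>1$ in a geodesic space. Theorems \ref{thm:VD} and \ref{thm:PI} give the converse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Theorems \ref{thm:VDslow} and \ref{thm:PI} show that (2) implies (1). Conversely, under (1) the space $N^{1,p}(X)$ is reflexive by Lemma \ref{lem:refl}, so our solutions are solutions in the sense of \cite{El}. The Rellich--Kondrachov property also holds \cite{HK}. By \cite[Theorem 1.1]{El}, the intrinsic Harnack inequality is valid in every complete geodesic doubling space that has this property and supports a $(1,p)$-Poincar\'e inequality. This is (2).
\end{proof}

\end{document}
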